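# A short proof of the Palm measure theorem for the Sine$_\beta$ process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valkó and Virág proved that the Palm measure of the Sine$_\beta$ process is the law of the spectrum of the Dirac operator $\tau_\beta$ with boundary condition $[1,0]^{\mathsf T}$ at both ends. Their proof uses circular $\beta$-ensembles and the convergence of their spectral measures. We give a direct proof, for all $\beta>0$, with no finite approximation. A change of variables shows that the Palm measure is the claimed law biased by one explicit random variable $M$. A ground-state substitution and the reversibility of a one-dimensional diffusion show that the spectrum is independent of $M$, so the bias has no effect.

## 1. Introduction

### The theorem

Fix $\beta>0$ and put $c=\beta/4$. Let $b_1,b_2$ be independent two-sided standard Brownian motions. For $t=e^{cu}\in(0,1]$ set
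$$
y_t=e^{b_2(u)-u/2},\qquad x_t=-\int_u^0 e^{b_2(w)-w/2}\,db_1(w),
$$
and define
$$
\tau v=R^{-1}Jv',\qquad 
R=\frac1{2y}\begin{pmatrix}1&-x\\-x&x^2+y^2\end{pmatrix},\qquad 
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
Let $L^2_R$ be the Hilbert space of functions $(0,1]\to\mathbb R^2$ with inner product $\langle f,g\rangle=\int_0^1f^{\mathsf T}Rg\,dt$. Let $\mathcal D$ be the set of locally absolutely continuous $v=[A,B]^{\mathsf T}$ with $v,\tau v\in L^2_R$ and $B(0+)=0$. The last requirement is the boundary condition $[1,0]^{\mathsf T}$ at $0$.

For $r\in\mathbb R$, let $\tau_r$ be the restriction of $\tau$ to $\{v\in\mathcal D: A(1)=rB(1)\}$. This is the boundary condition $[-r,-1]^{\mathsf T}$ at $1$. Let $\tau_\infty$ be the restriction to $\{v\in\mathcal D:B(1)=0\}$, which is the boundary condition $[1,0]^{\mathsf T}$ at $1$. The operator called $\tau_\beta$ in [VV23] is $\tau_q$, where $q$ is a standard Cauchy variable independent of $b_1,b_2$.

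Write $\Lambda_r$ for the spectrum of $\tau_r$. Eigenvalues are simple, because a solution of $\tau v=\lambda v$ is determined by $v(1)$. We identify locally finite sets with their counting measures and use the vague topology.

We use two published facts about these objects. They provide the setting of the theorem, and the original proof uses them too.

- **(F1)** Almost surely, $\tau_r$ is self-adjoint with compact inverse for every $r\in\mathbb R$. The spectrum $\Lambda_q$ is the Sine$_\beta$ process. See [VV17, Theorem 1] and [VV22, §§2.1–2.2 and Proposition 44].
- **(F2)** The Sine$_\beta$ process is translation invariant with intensity $1/(2\pi)$ [VV09].

The Palm measure of Sine$_\beta$ is the probability law with expectation
$$
\mathbb E^\circ F=\frac{2\pi}{\varepsilon}\,\mathbb E\sum_{\lambda\in\Lambda_q\cap[0,\varepsilon]}F(\Lambda_q-\lambda). \tag{1}
$$
By (F2), the right side does not depend on $\varepsilon>0$ [K02, Chapter 11].

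**Theorem** (Valkó–Virág [VV23, Theorem 1]). *For every $\beta>0$, the Palm measure of* Sine$_\beta$ *is the law of $\Lambda_\infty$.*

### Previous work

The proof in [VV23] first identifies the spectral measure of $\tau_q$ biased by its weight near $0$. To pass from this weighted measure to the point process, it shows that the spectral weights are i.i.d. gamma variables independent of the spectrum [VV23, Proposition 3]. That step uses:

- the Killip–Nenciu theorem on circular $\beta$-ensembles [KN04];
- a correspondence between orthogonal polynomials on the unit circle and spectral measures of Dirac operators;
- the quantitative coupling of hyperbolic random walks with hyperbolic Brownian motion from [VV20];
- convergence of resolvents and integral traces, and estimates for regularized determinants, which together give convergence of the spectral measures.

To my knowledge this is the only proof in the literature. Later papers quote it: [QV25] uses the theorem, and [LQVV26] uses the law of the weights.

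### What is new

The proof below uses none of those four ingredients and no result of [VV23]. It does not need the joint law of the spectral weights, and it does not reprove that law. Define
$$
S_t=\int_0^t\frac{ds}{y_s},\qquad M=S_1 .
$$
For $u\le0$ we have $\mathbb E\,e^{-b_2(u)+u/2}=1$. Hence $\mathbb EM=1$, and in particular $M<\infty$ almost surely. The proof has three steps.

1. The Palm measure is the law of $\Lambda_\infty$ biased by $M$ (Section 2).
2. The set $\Lambda_\infty$ is determined by an explicit transformed path $(\tilde x,\tilde y)$ (Section 3).
3. The path $(\tilde x,\tilde y)$ is independent of $M$ (Section 4).

The individual tools are classical. Step 1 is the change of variables behind spectral averaging, which is also used in [VV23]. Step 2 is a ground-state substitution, in the spirit of the Darboux–Crum method of removing an eigenvalue [C55]. Step 3 is the opposite-drift theorem of Matsumoto and Yor [MY01]. We prove it in full, by the reversibility argument that O'Connell and Yor [OY01] used for Brownian queues. The new observation is that the substitution removing the zero eigenvalue of $\tau_\infty$ acts on $y$ exactly as the Matsumoto–Yor transformation.

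## 2. The Palm measure is a biased law

**Lemma 1.** *Almost surely, $\Lambda_\infty$ consists of eigenvalues, and there is a smooth function $m:\mathbb R\setminus\Lambda_0\to\mathbb R$, depending only on $(x,y)$, such that*
$$
\Lambda_r=\{\lambda:m(\lambda)=-1/r\}\qquad\text{for all }r\ne0,\text{ including }r=\infty .
$$
*It satisfies $m'>0$, $m(0)=0$ and $m'(0)=M/2$, and $|m|\to\infty$ at each point of $\Lambda_0$.*

*Proof.* Let $K=\tau_0^{-1}$, and let $\psi$ be the constant function $[1,0]^{\mathsf T}$. Then $\|\psi\|^2=M/2$, $\psi\in\mathcal D$ and $\tau\psi=0$. If $v\in\mathcal D$, then $v-A(1)\psi$ lies in the domain of $\tau_0$. So $\mathcal D$ consists of the functions $v=\kappa\psi+Kf$ with $\kappa\in\mathbb R$ and $f\in L^2_R$. For such a function,
$$
\tau v=f,\qquad A(1)=\kappa,\qquad B(1)=-\langle\psi,f\rangle . \tag{2}
$$
The last identity follows by integrating $-B'=\psi^{\mathsf T}Rf$, the first row of $Jv'=Rf$.

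By (2), $\tau_\infty$ is the direct sum of the zero operator on $\mathbb R\psi$ and the inverse of the compression of $K$ to $\psi^\perp$. This compression is compact and self-adjoint, so $\Lambda_\infty$ consists of real eigenvalues.

Let $(\varphi_k)$ be an orthonormal basis of eigenfunctions of $\tau_0$, with eigenvalues $\mu_k\neq0$, and put $a_k=\langle\psi,\varphi_k\rangle$. An eigenfunction cannot vanish at $t=1$. Since (2) gives $\varphi_k(1)=[0,-\mu_ka_k]^{\mathsf T}$, we have $a_k\ne0$.

For the same reason, an eigenfunction of $\tau_r$ with $r\ne0$ can be normalized by $A(1)=1$. By (2), $\lambda\in\Lambda_r$ if and only if some $v\in L^2_R$ satisfies
$$
v=\psi+\lambda Kv,\qquad \lambda\langle\psi,v\rangle=-1/r .
$$
The first equation says that $(1-\lambda/\mu_k)\langle v,\varphi_k\rangle=a_k$ for all $k$. It is solvable exactly when $\lambda\notin\Lambda_0$. The second equation then reads $m(\lambda)=-1/r$, where
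$$
m(\lambda)=\sum_k\frac{\lambda a_k^2}{1-\lambda/\mu_k},\qquad 
m'(\lambda)=\sum_k\frac{a_k^2}{(1-\lambda/\mu_k)^2}.
$$
The stated properties of $m$ follow, because $\sum_k a_k^2=M/2$ and $|\mu_k|\to\infty$. ∎

**Lemma 2.** *For every bounded measurable $F$, we have $\mathbb E^\circ F=\mathbb E[M F(\Lambda_\infty)]$.*

*Proof.* Both sides define probability laws, so it suffices to treat continuous $F$ with $0\le F\le1$.

Put $L(\theta)=\{\lambda:m(\lambda)=\theta\}$. The function $m$ is continuous and strictly increasing on each component of $\mathbb R\setminus\Lambda_0$, and it blows up at $\Lambda_0$. Hence $L$ is vaguely continuous. By Lemma 1, $\Lambda_\infty=L(0)$ and $\Lambda_q=L(-1/q)$.

The variable $-1/q$ is standard Cauchy and independent of $m$. Integrate it out in (1), and substitute $\theta=m(\lambda)$ on each component:
$$
\begin{aligned}
\mathbb E^\circ F
&=\frac{2\pi}{\varepsilon}\,\mathbb E\int_{\mathbb R}\ \sum_{\lambda\in L(\theta)\cap[0,\varepsilon]}F\big(L(\theta)-\lambda\big)\,\frac{d\theta}{\pi(1+\theta^2)}\\
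&=\mathbb E\left[\frac1\varepsilon\int_0^\varepsilon F\big(L(m(\lambda))-\lambda\big)\,\frac{2m'(\lambda)}{1+m(\lambda)^2}\,d\lambda\right].
\end{aligned}
$$
The last integrand is nonnegative. It is continuous at $\lambda=0$, where it equals $MF(\Lambda_\infty)$. Letting $\varepsilon\to0$, Fatou's lemma gives
$$
\mathbb E^\circ F\ge\mathbb E[MF(\Lambda_\infty)].
$$
Applying this to $1-F$ and using $\mathbb EM=1$ gives the opposite inequality. ∎

## 3. Removing the zero eigenvalue

This section is deterministic. For $g\in C^1$, the Riemann–Stieltjes integral $\int g\,dx=[gx]-\int xg'\,dt$ exists on compact subintervals of $(0,1]$, and it obeys the rules of ordinary calculus.

For $v=[A,B]^{\mathsf T}$ put $P=A-xB$. The two rows of $Jv'=\lambda Rv$ are $B'=-\lambda P/(2y)$ and $A'=xB'+\lambda yB/2$. Thus $\tau v=\lambda v$ is equivalent to
$$
B'=-\frac{\lambda P}{2y},\qquad dP=-B\,dx+\frac\lambda2\,yB\,dt, \tag{3}
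$$
and the norm of $v$ is given by
$$
2\|v\|^2=\int_0^1\Big(\frac{P^2}{y}+yB^2\Big)dt. \tag{4}
$$
Define a new path by
$$
h_t=\frac{S_t}{M},\qquad \tilde y_t=h_t^2\,y_t,\qquad \tilde x_t=-\int_t^1h^2\,dx. \tag{5}
$$
Write $(\tilde3)$ and $(\tilde4)$ for (3) and (4) with $(\tilde x,\tilde y)$ in place of $(x,y)$.

**Lemma 3.** *We have $0\in\Lambda_\infty$. A real $\lambda\ne0$ belongs to $\Lambda_\infty$ if and only if $(\tilde3)$ has a nonzero solution $(\tilde P,\tilde B)$ with $\tilde B(1)=0$ and finite norm $(\tilde4)$. In particular, $\Lambda_\infty$ is determined by $(\tilde x,\tilde y)$.*

*Proof.* The function $\psi$ is an eigenfunction of $\tau_\infty$ with eigenvalue $0$. Let $\lambda\ne0$. Given a solution $(P,B)$ of (3), put
$$
\tilde B=\frac Bh,\qquad \tilde P=hP+\frac{2B}{\lambda M}.
$$
Since $h'=1/(My)$,
$$
\tilde B'=-\frac{\lambda P}{2yh}-\frac{B}{Myh^2}=-\frac{\lambda\tilde P}{2\tilde y},
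$$
and
$$
d\tilde P=h\,dP+\frac1M\Big(\frac Py+\frac{2B'}\lambda\Big)dt
=h\,dP
=-\tilde B\,d\tilde x+\frac\lambda2\,\tilde y\tilde B\,dt .
$$
So $(P,B)\mapsto(\tilde P,\tilde B)$ is an injective linear map from the solutions of (3) to those of $(\tilde3)$. Both solution spaces are two-dimensional, so the map is a bijection. Also $\tilde B(1)=B(1)$.

Next we compare the norms. We have $\tilde y\tilde B^2=yB^2$. Using $P/y=-2B'/\lambda$ and $S'=1/y$, we also have
$$
\frac{\tilde P^2}{\tilde y}=\frac1y\Big(P+\frac{2B}{\lambda S}\Big)^2=\frac{P^2}y-\frac4{\lambda^2}\Big(\frac{B^2}S\Big)'.
$$
For a solution with $B(1)=0$, this gives
$$
\int_t^1\frac{\tilde P^2}{\tilde y}\,ds=\int_t^1\frac{P^2}y\,ds+\frac{4B(t)^2}{\lambda^2S_t}. \tag{6}
$$

Suppose that $v$ is an eigenfunction of $\tau_\infty$. Then $B(0+)=0$, so by Cauchy–Schwarz
$$
B(t)^2=\frac{\lambda^2}4\Big(\int_0^t\frac Py\,ds\Big)^2\le\frac{\lambda^2}{4}\,S_t\int_0^t\frac{P^2}y\,ds .
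$$
Hence (6) is at most $\int_0^1P^2/y\,ds$, and $(\tilde P,\tilde B)$ has finite norm.

Conversely, suppose that $(\tilde P,\tilde B)$ is a nonzero solution of finite norm with $\tilde B(1)=0$. Both terms on the right of (6) are nonnegative, so both stay bounded as $t\to0$. Thus $v\in L^2_R$ and $B(t)^2=O(S_t)\to0$. So $v$ is an eigenfunction of $\tau_\infty$. ∎

The criterion in Lemma 3 says that the solution with $(\tilde P,\tilde B)(1)=(1,0)$ has finite norm. This is a Borel condition on $(\lambda,\tilde x,\tilde y)$. Hence $\Lambda_\infty$ is measurable with respect to the completed $\sigma$-field of $(\tilde x,\tilde y)$.

## 4. The new path is independent of $M$

**Lemma 4.** *There are standard Brownian motions $V,W$ such that $V$, $W$ and $M$ are independent and, for $t=e^{-cs}$ with $s\ge0$,*
$$
\tilde y_t=e^{W_s-(\beta+1)s/2},\qquad \tilde x_t=\int_0^s e^{W_w-(\beta+1)w/2}\,dV_w. \tag{7}
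$$
*In particular, $(\tilde x,\tilde y)$ is independent of $M$.*

*Proof.* **A stationary diffusion.** Define $y_t$ and $S_t$ for all $t=e^{cu}>0$ by the same formulas as before. Put $\nu=c+\frac12$ and
$$
Q_u=\log\frac{y_tS_t}{t}=\log\Big(c\int_{-\infty}^u e^{\,b_2(u)-b_2(w)-\nu(u-w)}\,dw\Big),\qquad u\in\mathbb R .
$$
The second expression shows that $Q$ is stationary. It also shows that $Q_0=\log M$ is independent of $(b_2(s))_{s\ge0}$. From the first expression,
$$
Q_u=b_2(u)-\nu u+\log S_t,\qquad \frac{d}{du}\log S_t=\frac{ct}{y_tS_t}=ce^{-Q_u}. \tag{8}
$$
Therefore
$$
b_2(s)=Q_s-Q_0-\int_0^s\big(ce^{-Q_w}-\nu\big)\,dw,\qquad s\ge0. \tag{9}
$$
That is, $dQ=db_2-U'(Q)\,du$ with $U(z)=ce^{-z}+\nu z$.

**Reversibility.** Stationary diffusions of this form are classically reversible. We include the argument. The solution started at $z$ is
$$
b_2(u)-\nu u+\log\Big(e^z+c\int_0^ue^{\nu w-b_2(w)}\,dw\Big),
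$$
so it does not explode. The exponentials of two such solutions differ by a constant multiple of $e^{b_2(u)-\nu u}$, which tends to $0$ as $u\to\infty$. Hence there is at most one invariant probability law.

By Girsanov's theorem and Itô's formula, the law of this solution on $C[0,T]$ has density
$$
\exp\Big(U(\omega_0)-U(\omega_T)+\frac12\int_0^T\big(U''-U'^2\big)(\omega_u)\,du\Big)
$$
with respect to Wiener measure started at $z$. (Stop on leaving $[-n,n]$, and let $n\to\infty$.)

Now give $z$ the probability density proportional to $e^{-2U(z)}$. Relative to Wiener measure with Lebesgue initial measure, the endpoint terms in the exponent become $-U(\omega_0)-U(\omega_T)$. Both the density and the reference measure are then invariant under $\omega_u\mapsto\omega_{T-u}$. So this initial law is reversible, hence invariant, hence equal to the law of $Q_0$. By stationarity,
$$
(Q_{-s})_{s\ge0}\overset{d}{=}(Q_s)_{s\ge0}. \tag{10}
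$$

**The reversed noise.** By (9) and (10),
$$
W_s:=Q_{-s}-Q_0-\int_0^s\big(ce^{-Q_{-w}}-\nu\big)\,dw
$$
is a standard Brownian motion independent of $Q_0=\log M$. For $t=e^{-cs}$, (8) gives
$$
W_s=\log\frac{y_tS_t}{tM}-\log\frac M{S_t}+\nu s=\log\tilde y_t+(c+\nu)s .
$$
Since $c+\nu=(\beta+1)/2$, this is the first formula in (7).

Finally, put $V_s=b_1(-s)$. This Brownian motion is independent of $b_2$, and hence of $(W,M)$. Conditionally on $b_2$, and in the time variable $s$, the process $x$ is the Wiener integral $\int_0^s y\,dV$, while $h$ is a deterministic $C^1$ function. So (5) gives $\tilde x=\int_0^s h^2y\,dV=\int_0^s\tilde y\,dV$, which is the second formula in (7). ∎

**Proof of the Theorem.** By Lemmas 3 and 4, $\Lambda_\infty$ is independent of $M$. By Lemma 2, for every bounded measurable $F$,
$$
\mathbb E^\circ F=\mathbb E[MF(\Lambda_\infty)]=\mathbb E[M]\;\mathbb E[F(\Lambda_\infty)]=\mathbb E[F(\Lambda_\infty)].\qquad∎
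$$

## 5. A by-product

Qu and Valkó [QV25, Proposition 9] deduced from [VV23] and [LV21] that the reduced Palm measure of Sine$_\beta$ is the Hua–Pickrell process $\mathrm{HP}_{\beta,\beta/2}$. The proof above realizes this identity pathwise.

Replace $t$ by $1-t$, and change the signs of $\tilde x$ and $\tilde B$. This preserves the form of $(\tilde3)$ and $(\tilde4)$. By (7), the resulting path is the one defining the Hua–Pickrell operator with $\delta=\beta/2$ ([VV17, Proposition 31], [LV21, §3.2]). The condition $\tilde B(1)=0$ becomes that operator's boundary condition at its regular endpoint. The other endpoint is limit point and needs no boundary condition, because
$$
\int_t^1\frac{ds}{\tilde y_s}=\frac{M^2}{S_t}-M\longrightarrow\infty\qquad(t\to0).
$$
The Hua–Pickrell operator has compact inverse, so its spectrum consists of nonzero eigenvalues. By Lemma 3, this spectrum is almost surely $\Lambda_\infty\setminus\{0\}$.
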